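\documentclass{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Reps}{\mathcal{R}}
\newcommand{\DP}{\mathbf{T}}
\newcommand{\TMD}{$\F$-\textsc{TM-Deletion}}

\title{Hitting topological minors in graphs of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for every finite family $\F$ of graphs, a minimum set of vertices meeting all subdivisions of members of $\F$ can be found in time $2^{\Oh(w\log w)}n$, where $w$ is the treewidth and $n$ is the number of vertices of the input graph.
The previous general bound was doubly exponential in $w$, and the new one is optimal under the Exponential Time Hypothesis.
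This answers a question of Baste, Sau, and Thilikos.
The main step is to prove that a graph with $t$ boundary vertices that excludes a fixed topological minor can be replaced by an equivalent graph with $\Oh(t)$ vertices and edges.
The algorithm also handles weights, edge deletions, and forbidden immersions.
\end{abstract}

\section{Introduction}

A long line of research asks how fast a graph of small treewidth can be brought into a prescribed class by deleting few vertices~\cite{jls,kp,bst1,bst3,bst4,lsw}.
For the classes in question, Courcelle's theorem gives an algorithm that is linear in the size of the graph, so what has to be determined is the dependence on the treewidth.
We study classes given by forbidden topological minors.
For a fixed nonempty finite family $\F$ of graphs, the problem \TMD{} is the following: given a graph $G$, find a smallest set $Y\subseteq V(G)$ such that $G-Y$ contains no subdivision of a member of $\F$.
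We write $n$ for the number of vertices of $G$ and $w$ for its treewidth.

The case $\F=\{K_5,K_{3,3}\}$ is planarization. Jansen, Lokshtanov, and Saurabh~\cite{jls} solved it in time $2^{\Oh(w\log w)}n$, and Kociumaka and Pilipczuk~\cite{kp} extended this to every surface.
The idea of~\cite{kp} is to simplify a partial solution with $t$ boundary vertices for as long as this has no effect on any possible completion.
They prove that what remains has size linear in $t$ and the genus.
On a fixed surface there are only $2^{\Oh(t\log t)}$ such objects, and they serve as the states of a dynamic program.
Baste, Sau, and Thilikos~\cite{bst4} later found representatives of linear size, and hence the same running time, for every minor-closed class.

Much less was known for topological minors.
The best general algorithm, from~\cite{bst1}, takes time $2^{2^{\Oh(w\log w)}}n$.
The bound $2^{\Oh(w\log w)}n$ was known if $\F$ contains a planar graph of maximum degree at most three~\cite{bst1}, or if the target class is minor-closed~\cite{bst4}.
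Neither result applies, for instance, to $\F=\{K_5\}$.
Baste, Sau, and Thilikos left open whether this bound holds for all $\F$, and we know of no later improvement.

Two obstacles separate this question from the one for minors.
First, the target class may contain all cubic graphs. Its members then have neither embeddings of small genus nor small separators, and these are the sources of the linear bounds in~\cite{kp,bst4}.
Second, a subdivision may need a branch vertex of large degree, and the only candidate may sit in the middle of a large planar region. Thus the middle of such a region need not be irrelevant.

As for lower bounds, Pilipczuk~\cite{tw-lb} proved that planarization cannot be solved in time $2^{o(w\log w)}n^{\Oh(1)}$ unless the Exponential Time Hypothesis fails. The same is true of \TMD{} for many other families~\cite{bst3}.
Our main result matches these bounds.

\begin{theorem}\label{thm:main}
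For every $\F$, the problem \TMD{} can be solved in time $2^{\Oh(w\log w)}n$.
The same holds if both vertices and edges may be deleted, at given costs in $[0,\infty]$, and it also holds if the members of $\F$ are forbidden as immersions.
\end{theorem}

Hidden constants depend on $\F$, and arithmetic on costs takes unit time.
We follow the plan of~\cite{kp}, with graphs in place of embeddings.
Two graphs with a common set of boundary vertices are \emph{$h$-equivalent} if, whatever graph is glued to the boundary, the two results have the same topological minors on at most $h$ vertices.
A graph is \emph{$h$-free} if it contains no subdivision of $K_h$, and its \emph{size} is $\|G\|=|V(G)|+|E(G)|$.

\begin{theorem}\label{thm:small}
For every $h\ge3$ there is a constant $c$ such that every $h$-free graph with $t$ boundary vertices is $h$-equivalent to a graph of size at most $c(t+1)$.
\end{theorem}

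To prove it, we take a smallest graph in an equivalence class and cut it recursively along separations whose order is small compared with the number of boundary vertices on either side.
When no such separation is left, the graph is \emph{$(q,k)$-unbreakable} for suitable constants: every separation of order at most $k$ has a side with at most $q$ vertices.
Here our simplifying operation applies.
A non-boundary vertex $v$ is \emph{irrelevant} if $G-v$ is $h$-equivalent to $G$.

\begin{theorem}\label{thm:irr}
Let $h\ge3$, $k=h^2+h$, and $q\ge k$. There is a constant $\gamma$ with the following property.
If an $h$-free $(q,k)$-unbreakable graph with $t\ge1$ boundary vertices has treewidth larger than $\gamma\sqrt t$ and size larger than $\gamma t$, then it has an irrelevant vertex.
\end{theorem}

Irrelevant vertices for topological minors appear in~\cite{gkmw,flpsz,gst-planar}.
What we need, and what Theorem~\ref{thm:irr} provides, is a single vertex that is irrelevant for everything that can be glued to a large boundary, with thresholds of order $\sqrt t$ and $t$.

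Several ingredients have earlier sources.
The distinction between a large clique minor and a flat wall is due to Robertson and Seymour~\cite{gm13}, and Grohe, Kawarabayashi, Marx, and Wollan~\cite{gkmw} adapted it to topological minors.
Reduction to unbreakable graphs is a standard technique; see~\cite{lrsz}.
In the presence of a clique minor we use a degree argument from~\cite{gkmw,gm}, and the insight of Schirrmacher et al.~\cite{ssstv} that disjoint paths in such unbreakable graphs are governed by local conditions.
Bounding the treewidth of a representative by means of a flat wall that avoids the boundary is the approach of~\cite{bst4}.
Our treatment of branch vertices in that wall is a variant of the combing method of Golovach, Stamoulis, and Thilikos~\cite{gst-planar,gst-comb}.
Apart from standard facts on treewidth, the proofs rely only on the three results stated in Section~\ref{sec:tools}.

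\medskip

Section~\ref{sec:prelims} fixes notation.
Section~\ref{sec:bnd} discusses boundaried graphs and derives Theorem~\ref{thm:small} from Theorem~\ref{thm:irr}.
We prove Theorem~\ref{thm:main} in Section~\ref{sec:tw} and Theorem~\ref{thm:irr} in Section~\ref{sec:irr}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Separations, models, linkages}

Graphs are finite and simple.
A \emph{separation} of $G$ is a pair $(G_1,G_2)$ of edge-disjoint subgraphs, called its \emph{sides}, whose union is $G$.
Its \emph{separator} is $V(G_1)\cap V(G_2)$, and its \emph{order} is the size of the separator.

Some vertices of a graph may be \emph{red}; a vertex of a union is red if it is red in at least one of the two graphs.
Colours are needed only for immersions.
A \emph{model} of $H$ in $G$ is a subgraph of $G$ that is a subdivision of $H$, such that red vertices of $H$ are represented by red vertices of $G$.
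The vertices representing $V(H)$ are the \emph{branch vertices}.
Every cycle of a model contains a branch vertex.
We write $H\preceq G$ if a model exists.
The graph $K_h$ has no red vertices.

A \emph{linkage} is a family of vertex-disjoint paths, where one-vertex paths are allowed.
A cycle drawn in the plane \emph{surrounds} the points of the open disc that it bounds.

\subsection{Tree decompositions}

We use the terminology of~\cite{book} for treewidth.
If $G$ has treewidth $w$ and $B\subseteq V(G)$, then $G$ has a separation of order at most $w+1$ in which each side contains at least $|B|/3$ vertices of $B$.

In time $2^{\Oh(w)}n$ one can compute a \emph{nice} tree decomposition of width $\Oh(w)$ with $\Oh(wn)$ nodes~\cite{korhonen,book}.
It is rooted, and the bags of the root and of the leaves are empty.
Every non-leaf node introduces a vertex, introduces an edge between two vertices of its bag, forgets a vertex, or joins two children with the same bag.
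Every edge is introduced exactly once.

\subsection{Tools from graph minors}\label{sec:tools}

A $K_m$ minor is given by $m$ disjoint, connected, pairwise adjacent vertex sets, called its \emph{branch sets}.

\begin{theorem}[Robertson and Seymour~\cite{gm13}]\label{thm:clique}
Let $Z\subseteq V(G)$, and fix a $K_m$ minor of $G$ with $m\ge\frac32|Z|$.
Suppose that there is no separation $(G_1,G_2)$ of order less than $|Z|$ such that $Z\subseteq V(G_1)$ and some branch set is disjoint from $G_1$.
Then for every partition $Z_1,\ldots,Z_\ell$ of $Z$ there are disjoint connected subgraphs $T_1,\ldots,T_\ell$ of $G$ with $V(T_i)\cap Z=Z_i$.
\end{theorem}

\begin{theorem}[Robertson and Seymour~\cite{gm22}]\label{thm:linkage}
For every $p$ there is an integer $f\ge1$ such that the following holds.
Let $G=\Gamma\cup K$, where $\Gamma$ is drawn in a closed disc and the common vertices of $\Gamma$ and $K$ lie on the boundary of the disc.
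Let $v\in V(\Gamma)$ be surrounded by $f$ disjoint cycles of $\Gamma$.
If a linkage in $G$ has at most $p$ ends, all of them in $K$, then some linkage in $G-v$ joins the same pairs of vertices.
\end{theorem}

For $N\subseteq V(G)$, a \emph{bridge} of $N$ is an edge with both ends in $N$, or a component of $G-N$ together with its edges to $N$.
Its vertices in $N$ are its \emph{attachments}, and its other vertices are \emph{interior}.

\begin{definition}[flat part]
A \emph{flat part} of $G$ consists of a set $N\subseteq V(G)$ of \emph{nodes}, a set of bridges of $N$ called \emph{local}, and a graph $\Gamma$ on $N$, the \emph{skeleton}, drawn without crossings in a closed disc $\Delta$, such that:
\begin{enumerate}
\item every local bridge has at most three attachments;
\item two nodes are adjacent in $\Gamma$ if and only if they are attachments of a common local bridge;
\item the attachments of all other bridges lie on the boundary of $\Delta$.
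\end{enumerate}
\end{definition}

\begin{theorem}[flat wall theorem~\cite{gm13,ktw,dh}]\label{thm:flat}
For every $m$ there are $a$ and $\alpha$ such that, for every $r\ge1$, every graph $G$ with no $K_m$ minor and treewidth at least $\alpha r$ has a set $A$ of at most $a$ vertices such that $G-A$ has a flat part whose skeleton contains a subdivided wall of side $r$.
\end{theorem}

This is a weakening of the usual formulation, and we indicate the translation.
By~\cite{dh}, $G$ has a wall of side linear in its treewidth.
By~\cite{ktw}, after deleting a set $A$ whose size is bounded in terms of $m$, a subwall of linear side is flat.
Flatness provides a rendition in a disc, with the pegs of the wall on its boundary, whose cells have at most three nodes each.
Call a bridge local if it lies in a cell, and draw the edges of $\Gamma$ inside the cells.
A constant fraction of the rows and of the columns, extended to pegs, give two families of disjoint paths in $\Gamma$. By planarity, every path of one family meets every path of the other.
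Hence $\Gamma$ has treewidth linear in the side of the wall. Being planar, it contains a wall of linear side.

\section{Boundaried graphs and operations on them}\label{sec:bnd}

Throughout this section $h\ge3$ is fixed.

\subsection{Equivalence}

\begin{definition}[boundaried graph, context, equivalence]
A \emph{boundaried graph} is a pair $(G,B)$ with $B\subseteq V(G)$. Vertices outside $B$ may be renamed freely.
A \emph{context} for it is a graph $C$ with $V(C)\cap V(G)\subseteq B$.
We call $(G,B)$ and $(G',B)$ \emph{equivalent} if
\[
H\preceq G\cup C\iff H\preceq G'\cup C
\]
for every context $C$ for both and every graph $H$ on at most $h$ vertices.
A boundaried graph is \emph{minimal} if no equivalent one has smaller size.
\end{definition}

The empty context shows that a graph equivalent to an $h$-free graph is $h$-free.

\begin{observation}\label{obs:congr}
Let $(G_1,B_1)$ and $(G_1',B_1)$ be equivalent, let $G_2$ be a context for both, and let $B\subseteq B_1\cup V(G_2)$.
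Then $(G_1\cup G_2,B)$ and $(G_1'\cup G_2,B)$ are equivalent.
\end{observation}

Indeed, if $C$ is a context for the unions, then $G_2\cup C$ is a context for $G_1$ and $G_1'$.

Given a separation $(G_1,G_2)$ of a boundaried graph $(G,B)$ with separator $S$, we equip $G_i$ with the boundary $B_i=(B\cap V(G_i))\cup S$.
Replacing a side by a smaller equivalent graph makes $G$ smaller. This gives the next observation.

\begin{observation}\label{obs:sides}
Both sides of a separation of a minimal boundaried graph are minimal.
\end{observation}

\subsection{Shapes}

A \emph{shape} over $B$ is a graph whose vertex set consists of $B$ and at most $h$ further vertices.
A \emph{realization} of a shape in $(G,B)$ is a model of it in $G$ in which every vertex of $B$ represents itself.

Let $M$ be a model in $G\cup C$ of a graph $H$ on at most $h$ vertices.
Its \emph{trace} in $G$ consists of $B$ and of the vertices and edges of $M$ that belong to $G$.
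A vertex of the trace that is neither in $B$ nor a branch vertex of $M$ has degree two in the trace.
Suppressing all these vertices in $M$ leaves a subdivision of $H$, which is a simple graph.
Hence suppressing them in the trace gives a shape, whose vertices keep their colours from $G$. The trace is a realization of this shape.

\begin{observation}\label{obs:shape}
If the trace of $M$ is replaced by any realization of its shape in a boundaried graph $(G',B)$, the result contains a model of $H$ in $G'\cup C$.
\end{observation}

In particular, two boundaried graphs that realize the same shapes are equivalent.
There are finitely many shapes over a given $B$, and thus finitely many equivalence classes.
Consequently, the largest size $s(t)$ of a minimal graph with at most $t$ boundary vertices is finite.

\subsection{Minimal graphs are small}

\begin{proof}[Proof of Theorem~\ref{thm:small}, assuming Theorem~\ref{thm:irr}]
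Let $k=h^2+h$ and $q=\max\{k,s(\lceil(6k)^{3/2}\rceil)\}$, and let $\gamma$ be given by Theorem~\ref{thm:irr}.
Choose $t_0\ge6$ such that $6(\gamma\sqrt t+1)\le(t/3)^{2/3}$ for all $t\ge t_0$.
Put
\[
c=5\max\{\gamma,s(t_0)\},\qquad \varphi(t)=t-t^{2/3},
\]
and note that $\varphi(t)\ge t/5$ for $t\ge2$.
We prove by induction that a minimal $h$-free graph $(G,B)$ with $t=|B|\ge2$ has size at most $c\varphi(t)$.
This suffices, because $s(1)\le c$.
The claim is clear for $t\le t_0$, so let $t>t_0$.

Consider a separation $(G_1,G_2)$ of order $\sigma$, and let $t_i=|B_i|$, where $t_1\le t_2$.
Then $t\le t_1+t_2\le t+2\sigma$.
Call the separation \emph{profitable} if $t_1\ge2$ and $6\sigma\le t_1^{2/3}$.

Suppose that a profitable separation exists.
Since $t_1>2\sigma$, we have $t_1\le t_2<t$.
By concavity,
\[
t^{2/3}\le(t_1+t_2)^{2/3}\le t_2^{2/3}+\tfrac23t_1t_2^{-1/3}\le t_2^{2/3}+\tfrac23t_1^{2/3}.
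\]
Therefore $\varphi(t_1)+\varphi(t_2)\le t+2\sigma-t^{2/3}-\frac13t_1^{2/3}\le\varphi(t)$.
Both sides are $h$-free, and they are minimal by Observation~\ref{obs:sides}.
The induction hypothesis gives $\|G\|\le\|G_1\|+\|G_2\|\le c\varphi(t)$.

Now suppose that no separation is profitable.
Then every separation of order at most $k$ has $t_1\le(6k)^{3/2}$, and so its minimal side $G_1$ has at most $q$ vertices.
Thus $G$ is $(q,k)$-unbreakable.
Moreover, the treewidth of $G$ exceeds $\gamma\sqrt t$. Otherwise there would be a separation with $\sigma\le\gamma\sqrt t+1$ and $t_1\ge t/3$, and it would be profitable.
A minimal graph has no irrelevant vertex, so Theorem~\ref{thm:irr} yields $\|G\|\le\gamma t\le c\varphi(t)$.
\end{proof}

\section{Bounded treewidth graphs}\label{sec:tw}

We now prove Theorem~\ref{thm:main}.
Let $h\ge3$ bound the number of vertices of the members of $\F$.
Adding $K_h$ to $\F$ does not change the problem \TMD{}.
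We therefore consider any family $\F$ of graphs on at most $h$ vertices, possibly with red vertices, such that $K_h\in\F$.
A graph is \emph{good} if it contains no model of a member of $\F$.
Good graphs are $h$-free, and their subgraphs are good.

\subsection{Computing representatives}

Call $(G,B)$ and $(G',B)$ \emph{similar} if, for every context $C$, the graph $G\cup C$ is good exactly when $G'\cup C$ is good.
Equivalent graphs are similar, and Observation~\ref{obs:congr} holds for similarity with the same proof.

Let $\Reps(B)$ be the set of all graphs with boundary $B$ and size at most $c(|B|+1)$, up to renaming of non-boundary vertices. Here $c$ is the constant of Theorem~\ref{thm:small}.
If $|B|\le t$, each of these graphs is described by $\Oh(t\log t)$ bits. Hence $\Reps(B)$ can be listed in time $2^{\Oh(t\log t)}$.

\begin{lemma}\label{lem:reduce}
Given a good boundaried graph $(G,B)$ with $|B|\le t$ and $\|G\|=\Oh(t)$, one can find a similar member of $\Reps(B)$ in time $2^{\Oh(t\log t)}$.
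\end{lemma}
\begin{proof}
Such a member exists by Theorem~\ref{thm:small}, so it suffices to test whether a given $R\in\Reps(B)$ is similar to $G$.
Suppose that a context $C$ distinguishes them; we may assume that $B\subseteq V(C)$.
One of $G\cup C$ and $R\cup C$ is good, so $C$ is $h$-free.
By Theorem~\ref{thm:small}, $(C,B)$ is equivalent to some $C'\in\Reps(B)$.
As $G$ and $R$ are contexts for $(C,B)$, the graph $C'$ distinguishes them as well.
Thus only contexts from $\Reps(B)$ need to be tried.
Each trial concerns graphs of size $\Oh(t)$ and takes time $2^{\Oh(t)}$ by inspecting all subgraphs.
\end{proof}

\subsection{The dynamic program}

Take a nice tree decomposition of the input graph $G$ with bags $\beta(x)$ of size at most $t=\Oh(w)$.
Let $G_x$ consist of the vertices and edges introduced in the subtree of $x$.
For $X\subseteq\beta(x)$, a \emph{partial solution} at $(x,X)$ is a set $Y$ of edges of $G_x$ and vertices of $V(G_x)\setminus\beta(x)$ such that its \emph{remainder} $G_x-(X\cup Y)$ is good.
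The remainder has boundary $\beta(x)\setminus X$.

We compute values $\DP[x,X,R]$ for $R\in\Reps(\beta(x)\setminus X)$ with two properties.
\begin{description}
\item[(soundness)] Every finite value $\DP[x,X,R]$ is the cost of a partial solution at $(x,X)$ whose remainder is similar to $R$.
\item[(completeness)] For every partial solution $Y$ at $(x,X)$ there is an $R$, similar to its remainder, such that $\DP[x,X,R]$ is at most the cost of $Y$.
\end{description}
All values start at $\infty$. At a leaf, the empty graph receives the value $0$.
At any other node we generate candidates from the finite entries $(X,R)$ of the children.
\begin{description}
\item[Introducing a vertex $v$.] Either add $v$ to $X$, or add it to $R$ as an isolated boundary vertex.
\item[Introducing an edge $uv$.] If $u$ or $v$ is in $X$, copy the entry. Otherwise, either pay the cost of $uv$, or take the union of $R$ with this edge.
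\item[Forgetting a vertex $v$.] If $v\in X$, remove it from $X$ and pay its cost. Otherwise, make it a non-boundary vertex of $R$.
\item[Joining.] For two entries with the same $X$, one from each child, glue their graphs along the boundary and add their values.
\end{description}
A candidate whose graph is not good is discarded.
Every other candidate has size $\Oh(t)$. We apply Lemma~\ref{lem:reduce} to it, and lower the resulting entry to the value of the candidate if that value is smaller.

Both properties follow by induction.
Each rule does to $R$ what the corresponding decision does to the remainder, and these operations preserve similarity by Observation~\ref{obs:congr}, used twice at a join node.
Two similar graphs are either both good or both not good. This proves soundness.
For completeness, a partial solution restricts to partial solutions at the children, because subgraphs of good graphs are good.
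The entries that represent these restrictions generate a candidate that is similar to its remainder and has no larger cost.

The smallest value at the root is therefore the optimum, and a solution is recovered by backtracking.
Every node takes time $2^{\Oh(t\log t)}$, so the total time is $2^{\Oh(w\log w)}n$.

\subsection{Immersions}

A graph $H$ is \emph{immersed} in $G$ if $V(H)$ can be mapped injectively to $V(G)$ and the edges of $H$ to pairwise edge-disjoint paths between the images of their ends.
Let $\F_0$ be a family of forbidden immersions, each with at most $h_0$ vertices and fewer than $\ell$ edges.
We use a version of the reduction in~\cite{gkmw}.
The graph $\widehat G$ has $\ell$ copies $v^0,\ldots,v^{\ell-1}$ of every vertex $v$ of $G$. For every edge $uv$ it has one further vertex, adjacent to all copies of $u$ and of $v$.
The red vertices are the copies $v^0$.

A graph $H\in\F_0$ is immersed in $G$ if and only if $\widehat G$ has a model of $H$ with all branch vertices red.
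Indeed, the $i$-th path of an immersion can be routed through the $i$-th copies of its inner vertices.
Conversely, the paths of a model project to edge-disjoint walks in $G$.

Put $h=\ell h_0+2\ell+2$.
The vertices of $\widehat G$ that represent edges have degree $2\ell$, so the branch vertices of any model of $K_h$ are copies of vertices of $G$. They come from at least $h_0$ distinct vertices, and then $K_{h_0}$ is immersed in $G$.
Let $\F$ consist of $K_h$ and of the members of $\F_0$ with all vertices red.
It follows that $\widehat G$ is good exactly when no member of $\F_0$ is immersed in $G$.

We run the dynamic program on a decomposition of $G$, representing $\widehat{G'}$ in place of each remainder $G'$.
Introducing or forgetting a vertex now affects its $\ell$ copies, and keeping an edge adds one vertex of degree $2\ell$.
Boundaries still have size $\Oh(w)$, so the analysis is unchanged.
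This completes the proof of Theorem~\ref{thm:main}.

\section{Irrelevant vertex}\label{sec:irr}

It remains to prove Theorem~\ref{thm:irr}.
Let $(G,B)$ be $h$-free and $(q,k)$-unbreakable, with $|B|=t\ge1$, and put $m=q+2k+2$.
Constants in this section depend only on $h$ and $q$.
We write $J=G\cup C$, where $C$ is a context, and consider models in $J$ of graphs on at most $h$ vertices.
We must find a vertex $v\notin B$, independent of $C$, such that every such model can be replaced by one in $J-v$.
The argument has three parts.
\begin{enumerate}
\item If $G$ has a $K_m$ minor, then almost all its degrees are bounded. A large such graph has many isomorphic balls far from $B$, and a model can be moved out of one ball into another.
\item Otherwise $G$ has a large flat region that avoids $B$. We find concentric belts in it such that every model can be made to cross one of them through a fixed set of bounded size.
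\item Only boundedly many shapes then occur inside the belts. We fix one realization of each, and a vertex far from all their branch vertices is irrelevant.
\end{enumerate}

\subsection{Graphs with a large clique minor}

Suppose that $G$ has a $K_m$ minor, and fix its branch sets.
A set $X\subseteq V(J)$ is \emph{light} if $|X\cap V(G)|\le q$.
Its \emph{border} $\partial X$ is the set of vertices of $X$ that have a neighbour in $V(J)\setminus X$.

\begin{lemma}\label{lem:light}
If $(J_1,J_2)$ is a separation of $J$ of order at most $k$ and some branch set is disjoint from $J_1$, then $V(J_1)$ is light.
\end{lemma}
\begin{proof}
The branch sets are connected and pairwise adjacent, so all those that avoid the separator lie in $J_2$.
Hence $J_2$ contains at least $m-k>q$ vertices of $G$.
Now restrict the separation to $G$ and use unbreakability.
\end{proof}

A \emph{hub} is a vertex of degree at least $q$ in $G$. Let $U$ be the set of hubs.
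A light set cannot contain a hub together with all its neighbours.

\begin{lemma}\label{lem:hubs}
There are fewer than $h$ hubs.
\end{lemma}
\begin{proof}
Suppose that $u_1,\ldots,u_h$ are hubs.
Replace each $u_i$ by $h-1$ copies with the same neighbourhood, and let $Z$ be the set of all copies. Then $|Z|\le k$.
At least $m-h\ge\frac32k$ branch sets avoid $u_1,\ldots,u_h$, and we keep only these.

Assume that the new graph has a separation of the kind excluded in Theorem~\ref{thm:clique}.
Some copy is not in the separator, so all its neighbours are on the side containing $Z$.
Identifying the copies again gives a separation of $G$ of order less than $k$. One of its sides avoids a branch set and contains a hub with all its neighbours.
This contradicts Lemma~\ref{lem:light} for the empty context.

So Theorem~\ref{thm:clique} applies.
Partition $Z$ into pairs, with one pair consisting of a copy of $u_i$ and a copy of $u_j$ for all $i<j$.
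The resulting disjoint paths give a model of $K_h$ in $G$, a contradiction.
\end{proof}

The graph $G_0=G-U$ has maximum degree less than $q$, and so $\|G\|=\Oh(|V(G)|)$.
In the rest of this subsection, distances and balls are taken in $G_0$. Hubs and vertices outside $G$ are at infinite distance from all vertices of $G_0$.

Let $r=(q+1)(2q+3)$.
The \emph{type} of a vertex $v$ of $G_0$ is the isomorphism type of the coloured subgraph of $G$ induced by $U$ and the ball of radius $r$ around $v$, with $v$ and each individual hub distinguished.
Balls of radius $2r$ have bounded size, and the number of types is bounded.
Therefore, if $\|G\|>\gamma t$ for a sufficiently large constant $\gamma$, there are vertices $v_0,\ldots,v_{q+1}$ of the same type, at distance more than $2r$ from each other and more than $r$ from $B$.

\begin{lemma}\label{lem:clique-irr}
The vertex $v_0$ is irrelevant.
\end{lemma}
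\begin{proof}
Let $M$ be a model of $H$ in $J$.
The hubs, the branch vertices of $M$, and the neighbours in $M$ of the branch vertices form a set of size at most $h+h^2=k\le q$.
Among the light supersets of this set, choose $X$ with the smallest border. Then $|\partial X|\le k$.

\medskip\noindent\textbf{Moving $X$.}
One of the balls of radius $r$ around $v_1,\ldots,v_{q+1}$ avoids $X$, say the one around $v_1$.
Split $\{1,\ldots,r\}$ into $q+1$ intervals of $2q+3$ integers.
One of them, say $[\rho-q-1,\rho+q+1]$, contains the distance from $v_0$ to no vertex of $X$.
Let $\pi$ be the involution of $V(J)$ that exchanges the balls of radius $\rho$ around $v_0$ and $v_1$ according to an isomorphism of their types, and fixes all other vertices.

The \emph{rim} is the set of vertices at distance $\rho$ or $\rho+1$ from $v_0$ or from $v_1$.
For every vertex $x$ outside the rim, $\pi$ maps the neighbourhood of $x$ in $J$ onto that of $\pi(x)$.
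This uses that the balls avoid $B$ and that the isomorphism fixes each hub.
Hence, for every set $Y$ that avoids the rim,
\begin{equation}\label{eq:pi}
\text{$\pi$ is an isomorphism from $J[Y]$ to $J[\pi(Y)]$, and }\ \partial\pi(Y)=\pi(\partial Y).
\end{equation}
Also, $\pi$ preserves colours and lightness.
The set $X$ avoids the rim. Let $X'=\pi(X)$ and $Z=\partial X'=\pi(\partial X)$.
By the choice of $\rho$ and $v_1$,
\begin{equation}\label{eq:far}
\text{every vertex of $X'\cup B$ is at distance more than $q$ from the rim and from $v_0$.}
\end{equation}

\medskip\noindent\textbf{Linking the new border.}
Let $J'=J-v_0-(X'\setminus Z)$.
At least $m-q-1\ge\frac32|Z|$ branch sets avoid $X'\cup\{v_0\}$.
We claim that Theorem~\ref{thm:clique} applies to $J'$, $Z$, and these branch sets.

Otherwise, let $(J_1,J_2)$ be a separation of $J'$ that violates its hypothesis, and let $Y=V(J_1)\cup X'$.
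The vertices of $X'\setminus Z$ have all their neighbours in $X'$.
So $Y\cup\{v_0\}$ is the vertex set of a side of a separation of $J$ of order at most $|Z|$, and it is light by Lemma~\ref{lem:light}.
Call a vertex of $Y$ \emph{exposed} if it has a neighbour outside $Y\cup\{v_0\}$.
Exposed vertices lie in the separator of $(J_1,J_2)$, so there are fewer than $|Z|$ of them. All hubs are exposed.

Remove from $Y$ every component of $J[Y]-U$ that is disjoint from $X'$.
This creates no new exposed vertex, since the only remaining neighbours of the removed vertices are hubs.
Now every vertex of $Y\cap V(G_0)$ has a path to $X'$ in $J[Y]-U$.
Up to its first vertex in $X'\cup B$, this path lies in $G_0$, and that part has at most $q$ vertices because $Y$ is light.
By~\eqref{eq:far}, $Y$ avoids the rim, and no vertex of $Y\setminus U$ is adjacent to $v_0$.
Thus every vertex of $\partial Y$ is exposed, and $|\partial Y|<|Z|$.
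By~\eqref{eq:pi}, $\pi(Y)$ is a light superset of $X$ with a smaller border.
This contradiction proves the claim.

\medskip\noindent\textbf{The new model.}
Let $M_X$ consist of the branch vertices of $M$ and of the edges of $M$ with both ends in $X$.
No other edge of $M$ is incident with a branch vertex.
Hence the other edges form disjoint paths, which have their ends in $\partial X$ and are otherwise disjoint from $M_X$.
Partition $Z$ into the images under $\pi$ of these pairs of ends, and singletons.
Theorem~\ref{thm:clique} gives disjoint paths in $J'$ that join the pairs and meet $X'$ only in their ends.
None of them is an edge of $\pi(M_X)$, since otherwise $M$ would have a cycle without branch vertices.
Together with $\pi(M_X)$, they form a model of $H$ in $J-v_0$.
\end{proof}

\subsection{Finding belts and nests}

From now on $G$ has no $K_m$ minor.
Let $a$ be given by Theorem~\ref{thm:flat}, let $p=h^2+3a$, and let $f$ be given by Theorem~\ref{thm:linkage} for $p$.
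Put $b=2f+2+a$, let $\nu$ be the number of shapes over a set of $b$ vertices, and put
\[
\mu=(3p+1)\cdot\nu\cdot3(b+h)^2.
\]

Consider a flat part of $G-A$, where $|A|\le a$, with skeleton $\Gamma$ drawn in a disc $\Delta$.
The \emph{location} of a vertex $x$ of $J$ is a set of at most three nodes.
It is $\{x\}$ if $x$ is a node, it is the set of attachments of the bridge if $x$ is interior to a local bridge, and it is empty otherwise.
A \emph{nest} around a node $v$ is a family of $f$ disjoint cycles of $\Gamma$ that surround $v$. Its \emph{disc} is the closed disc bounded by the outermost cycle.
A \emph{belt} is a family of $2f+3$ disjoint concentric cycles of $\Gamma$. We identify it with the closed annulus between its outermost and innermost cycles.

\begin{lemma}\label{lem:layout}
If the treewidth of $G$ exceeds $\gamma\sqrt t$ for a sufficiently large constant $\gamma$, then $A$ and the flat part can be chosen so that there are:
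\begin{enumerate}
\item a closed disc $\Omega$ in the interior of $\Delta$ that avoids the locations of all vertices of $B$;
\item $3p+1$ disjoint concentric belts in $\Omega$;
\item $\mu+1$ nests with disjoint discs, surrounded by all cycles of these belts.
\end{enumerate}
\end{lemma}
\begin{proof}
For a suitable constant $\ell$, a plane wall of side $\ell$ contains such belts and nests strictly inside its perimeter.
By Theorem~\ref{thm:flat}, we can get a skeleton with a wall that contains $3t+2$ subwalls of side $\ell$, separated from each other and from its perimeter by layers of bricks.
View $\Delta$ as a part of the sphere.
The perimeters of the subwalls bound disjoint closed discs that contain the subwalls.
At most one of these discs contains the exterior of $\Delta$, and at most $3t$ of them meet the location of a vertex of $B$.
We use one of the remaining subwalls, and let $\Omega$ be bounded by the outermost cycle of its belts.
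\end{proof}

We fix these objects; they do not depend on the context.
The \emph{key vertices} of a model $M$ are its branch vertices, its vertices in $A$, and the neighbours in $M$ of all these.
There are at most $p$ of them.
The nodes in their locations are the \emph{anchors} of $M$. There are at most $3p$ anchors.

\begin{lemma}\label{lem:reroute}
Let $W$ be a set of nodes and let $M$ be a model of $H$ in $J-W$.
Suppose that $\Gamma-W$ has a nest around a node $v$ whose disc lies in $\Omega$ and contains no anchor of $M$.
Then $J-W-v$ has a model of $H$ with the same key vertices.
\end{lemma}
\begin{proof}
Let $T$ consist of $A$ and the branch vertices of $M$.
Then $L=M-T$ is a linkage whose ends are key vertices.
Call a local bridge \emph{plain} if none of its interior vertices is a key vertex or belongs to $B$.
Obtain $J^*$ from $J$ by replacing every plain bridge by a clique on its attachments, and then deleting $T\cup W$.
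The paths of $L$ can traverse a plain bridge only from one attachment to another.
So $L$ gives a linkage in $J^*$ with the same ends.

A node in the disc of the nest is not a key vertex and is not in $B$, and all bridges attached to it are plain.
Hence the part of $\Gamma-W$ drawn in this disc is a subgraph of $J^*$, and it contains all edges of $J^*$ incident with nodes in the interior of the disc.
By Theorem~\ref{thm:linkage}, some linkage in $J^*-v$ joins the same pairs as $L$.

Replace each of its edges that is not in $J$ by a path through the interior of a plain bridge.
Two disjoint edges never use the same bridge, as a local bridge has at most three attachments.
We thus get pairwise disjoint walks in $J-T-W-v$, which we shorten to paths.
Restoring the vertices of $M$ in $T$, with their edges in $M$, gives the required model.
\end{proof}

\subsection{Narrowing a belt}

\begin{lemma}\label{lem:narrow}
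Every belt contains disjoint sets of nodes $W$ and $S$, independent of the context, such that:
\begin{enumerate}
\item $|S|\le2f+2$, and $S$ meets every path of $\Gamma-W$ between the outermost and the innermost cycle of the belt;
\item if $J$ has a model of $H$ with no anchor in the belt, then $H\preceq J-W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Denote the cycles of the belt, in order, by $Q_{-f-1},\ldots,Q_{f+1}$.
We start with $W=\emptyset$ and add nodes of $Q_0$ one at a time.

Suppose that $\Gamma-W$ has $2f+3$ disjoint paths between $Q_{-f-1}$ and $Q_{f+1}$.
We may assume that they lie in the belt and meet these two cycles only in their ends.
Denote them, in cyclic order, by $P_{-f-1},\ldots,P_{f+1}$.
By planarity, $P_0$ contains a node $v$ of $Q_0$.
We claim that $\Gamma-W$ has a nest around $v$ whose disc lies in the belt.

For $1\le i\le f+1$, intersect the open annulus between $Q_{-i}$ and $Q_i$ with the open strip of the belt between $P_{-i}$ and $P_i$ that contains $v$.
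Let $O_i$ be the component of this intersection that contains $v$.
Then $O_{f+1}$ is an open disc in the belt, and for $i\le f$ the closure of $O_i$ is contained in $O_{i+1}$.
In particular, the boundaries of $O_1,\ldots,O_f$ are pairwise disjoint.
For $i\le f$, the set $O_i$ is a bounded face of the subgraph $Q_{-i}\cup Q_i\cup P_{-i}\cup P_i$ of $\Gamma-W$, so its boundary contains a cycle that surrounds $v$.
These $f$ cycles lie in $O_{f+1}$, which proves the claim.

We add $v$ to $W$ and repeat.
When the process stops, Menger's theorem, applied to the part of $\Gamma-W$ in the belt, gives $S$.
For the second statement, apply Lemma~\ref{lem:reroute} to the nodes of $W$ in the order in which they were added.
The key vertices never change, so the belt stays free of anchors.
\end{proof}

Let $W_j$ and $S_j$ be these sets for the $j$-th belt, where $1\le j\le3p+1$.
Let $I_j$ be the union of the vertex sets of those components of $G-A-W_j-S_j$ that contain a node surrounded by the innermost cycle of this belt.

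\begin{lemma}\label{lem:inside}
The set $I_j$ is disjoint from $B$. It contains every vertex whose location meets the disc of one of the nests of Lemma~\ref{lem:layout}.
\end{lemma}
\begin{proof}
Consider a path in $G-A-W_j-S_j$ that starts at a node surrounded by the innermost cycle of the belt.
As long as its nodes stay in the interior of $\Delta$, the path uses only local bridges, and so its consecutive nodes are adjacent in $\Gamma$.
By Lemma~\ref{lem:narrow}, it never reaches the outermost cycle of the belt. Hence all its nodes lie in $\Omega$.
Its last node belongs to the location of its last vertex, so that vertex is not in $B$.

For the second statement, let $y$ be a node in the disc of a nest. Then $y\in I_j$.
Any other vertex with $y$ in its location lies in a component of $G-A-N$ adjacent to $y$, where $N$ is the set of nodes.
As $W_j\cup S_j\subseteq N$, this component is contained in $I_j$.
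\end{proof}

\subsection{The centre of an unmarked nest is irrelevant}

Let $G_j$ be the subgraph of $G-W_j$ with vertex set $I_j\cup S_j\cup A$ and with all edges that have an end in $I_j$.
We give it the boundary $S_j\cup A$, which has at most $b$ vertices.
Since $I_j\cap B=\emptyset$, the graph $J-W_j$ is the union of $G_j$ and the context $J-W_j-I_j$.

For every $j$ and every shape that has a realization in $G_j$, fix one such realization.
\emph{Mark} all nodes in the locations of its branch vertices, which include $S_j\cup A$, and of their neighbours in the realization.
A shape has at most $b+h$ vertices, so each realization marks at most $3(b+h)^2$ nodes. In total, at most $\mu$ nodes are marked.
Hence one of the $\mu+1$ nests has no marked node in its disc.
Let $v$ be the node around which this nest was chosen.
Then $v\notin B$, and the choice of $v$ does not depend on the context.

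\begin{lemma}\label{lem:flat-irr}
The vertex $v$ is irrelevant.
\end{lemma}
\begin{proof}
Suppose that $J$ has a model of $H$.
It has at most $3p$ anchors, so some belt, say the $j$-th, contains none.
By Lemma~\ref{lem:narrow}, there is a model of $H$ in $J-W_j$.
Replace its trace in $G_j$ by the fixed realization of the same shape.
By Observation~\ref{obs:shape}, we obtain a model $M$ of $H$ in $J$.

We claim that $M$ has no anchor in the disc of the chosen nest.
Otherwise, let $x$ be a key vertex of $M$ whose location meets this disc.
By Lemma~\ref{lem:inside}, $x\in I_j$, so $x$ and all its edges in $M$ belong to the fixed realization.
Now $x$ is a branch vertex of $M$, or it is adjacent in $M$ to a branch vertex of $M$ or to a vertex of $A$.
In each case, $x$ is a branch vertex of the realization or is adjacent in the realization to one.
So the location of $x$ is marked, contrary to the choice of the nest.

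Lemma~\ref{lem:reroute}, with $W=\emptyset$, now gives a model of $H$ in $J-v$.
\end{proof}

Lemma~\ref{lem:clique-irr} covers graphs with a $K_m$ minor, and Lemma~\ref{lem:flat-irr} covers all others.
Taking the larger of the two constants $\gamma$ proves Theorem~\ref{thm:irr}.

\section{Conclusions}

We have shown that graphs excluding a topological minor have representatives of size linear in their boundary.
As a result, hitting any finite family of topological minors or immersions takes time $2^{\Oh(w\log w)}n$.

We remark that the constant $c$ of Theorem~\ref{thm:small} is built into the algorithm, and that our proof gives no explicit bound on it. It depends on Theorem~\ref{thm:linkage} and on two values of the function $s$.
Thus, although every minor-closed class is defined by finitely many forbidden topological minors, Theorem~\ref{thm:main} does not recover the explicit dependence on the genus obtained in~\cite{kp}.

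Two questions remain.
First, for which families $\F$ can \TMD{} be solved in time $2^{\Oh(w)}n^{\Oh(1)}$?
The lower bounds of~\cite{bst3} exclude many families, but we know of no classification of all finite ones.

Second, does Theorem~\ref{thm:main} extend to every target class that excludes a topological minor and is definable in first-order logic with disjoint-paths predicates~\cite{ssstv}?
The recursion of Section~\ref{sec:bnd} uses little about the equivalence beyond its finite index and its compatibility with gluing.
Section~\ref{sec:irr}, however, relies on the fact that deleting a vertex cannot create a model, and this has no analogue for general formulas.

\end{document}
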